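\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\D{\Delta}
\def\e{\epsilon}
\def\one{\mathbf{1}}

\title{Sharp bounds for multipartite independence number\\ and balanced coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every large $k$-partite graph whose parts have size $n$ and average degree at most $D$ has an independent set with $\Omega\big(\frac{\log D}{D\log k}n\big)$ vertices in each part, provided $k$ is at most a small power of $D$. If the maximum degree is at most $D$, then the graph can be partitioned into $O\big(\frac{D\log k}{\log D}\big)$ balanced independent sets. Both bounds are optimal up to an absolute constant, which answers a question of Chakraborti. Our main result determines the leading constants when $(\log D)^{\omega(1)}\le k\le D^{o(1)}$: they are $4$ and $1/4$. The same constants govern the independence number and the chromatic number of graphs with $k$-colorable neighborhoods, so in this range we obtain asymptotically sharp forms of theorems of Alon and Johansson. In particular, the factor $2$ gap known as the algorithmic barrier does not occur here.
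\end{abstract}

\section{Introduction}

Shearer \cite{S}, sharpening a result of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}, proved that an $n$-vertex triangle-free graph of average degree $D$ has an independent set of size $(1-o(1))\frac{\log D}{D}n$. Molloy \cite{M}, sharpening a result of Johansson \cite{J1}, proved that $(1+o(1))\frac{D}{\log D}$ colors suffice for such a graph when its maximum degree is $D$. The best known examples come from random graphs and miss both bounds by a factor of $2$. Local algorithms cannot gain this factor on those examples \cite{RV}, and the same gap recurs throughout the subject. In this paper we close it for two natural classes of graphs.

The first class is multipartite. A $k$-partite graph comes with prescribed parts $V_1,\dots,V_k$, and it is \emph{balanced} if they have equal size. A \emph{$k$-hole of size $t$} is an independent set with exactly $t$ vertices in each part. A \emph{balanced coloring} is a partition of the vertices into $k$-holes, and $\chi_B(G)$ is the least number of classes in such a partition. For $k=2$, Chakraborti improved results of Axenovich, Sereni, Snyder, and Weber \cite{ASSW} and of Feige and Kogan \cite{FK} as follows.

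\begin{theorem}[\cite{C}]\label{old}
Let $\e>0$, let $D$ be large in terms of $\e$, and let $n$ be large in terms of $D$. A bipartite graph $G$ with parts of size $n$ and average degree $D$ has a $2$-hole of size $(1-\e)\frac{\log D}{D}n$. If its maximum degree is $D$, then $\chi_B(G)\le(1+\e)\frac{D}{\log D}$.
\end{theorem}

Here too a factor of $2$ remains, and Perkins and Wang \cite{PW} gave evidence that it is an algorithmic barrier. Dhawan \cite{Dh} extended Theorem~\ref{old} to $k$-partite $k$-uniform hypergraphs. Chakraborti asked for its analogue in $k$-partite \emph{graphs}, noting that his methods do not seem to reach even $k=3$. We first answer this question up to an absolute constant.

\begin{theorem}\label{order}
There is an absolute constant $C$ such that the following holds for $k\ge2$ and $D\ge k^C$. Let $G$ be a $k$-partite graph with $n\ge N_0(D)$ vertices in each part.
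\begin{enumerate}
\item If each part has average degree at most $D$, then $G$ has a $k$-hole of size at least $\frac1C\cdot\frac{\log D}{D\log k}n$.
\item If $G$ has maximum degree at most $D$, then $\chi_B(G)\le C\,\frac{D\log k}{\log D}$.
\end{enumerate}
\end{theorem}

Our main result gives the exact constants once $k$ is larger than a suitable power of $\log D$.

\begin{theorem}\label{sharp}
For each $\e>0$ there is $C=C(\e)$ such that the following holds if $k\ge2$ and $(\log D)^C\le k\le D^{1/C}$. Let $G$ be a $k$-partite graph with $n\ge N_0(D)$ vertices in each part.
\begin{enumerate}
\item If each part has average degree at most $D$, then $G$ has a $k$-hole of size at least $(4-\e)\frac{\log D}{D\log k}n$.
\item If $G$ has maximum degree at most $D$, then $\chi_B(G)\le\big(\frac14+\e\big)\frac{D\log k}{\log D}$.
\end{enumerate}
\end{theorem}

The second class consists of the \emph{locally $k$-colorable} graphs, in which the neighborhood of every vertex induces a $k$-colorable graph. For maximum degree $D$, Alon \cite{A} proved that such a graph on $n$ vertices has an independent set of size $\Omega\big(\frac{\log D}{D\log k}n\big)$. Johansson \cite{J2} proved that its chromatic number is $O\big(\frac{D\log k}{\log D}\big)$; see \cite{BGG} for an account. The best constants we know of are due to Davies, Kang, Pirot, and Sereni \cite{DKPS}. Their local occupancy method gives the constant $1+o(1)$ when $k$ is large and fixed and $D\to\infty$. Recent work has extended bounds of order $\frac{\log D}{D}$ to $K_{t,t,t}$-free graphs \cite{DJM} and to $K_r$-free graphs \cite{O1,O2}, without determining the leading constants. We prove the following.

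\begin{theorem}\label{local}
For each $\e>0$ there is $C=C(\e)$ such that the following holds if $k\ge2$ and $(\log D)^C\le k\le D^{1/C}$. Let $G$ be a locally $k$-colorable graph on $n$ vertices.
\begin{enumerate}
\item If $G$ has average degree at most $D$, then $\alpha(G)\ge(4-\e)\frac{\log D}{D\log k}n$.
\item If $G$ has maximum degree at most $D$, then $\chi(G)\le\big(\frac14+\e\big)\frac{D\log k}{\log D}$.
\end{enumerate}
\end{theorem}

The next theorem shows that the constants in Theorems~\ref{sharp} and \ref{local} are best possible, and that Theorem~\ref{order} has the right order in both $D$ and $k$.

\begin{theorem}\label{examples}
For each $\e>0$ there is $C=C(\e)$ such that, for $k\ge2$ and $D\ge k^C$, there are graphs of maximum degree at most $D$ of both of the following kinds, with $n$ arbitrarily large:
\begin{enumerate}
\item $k$-partite graphs with parts of size $n$ in which every $k$-hole has size less than $(4+\e)\frac{\log D}{D\log k}n$;
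\item locally $k$-colorable graphs on $n$ vertices with independence number less than $(4+\e)\frac{\log D}{D\log k}n$.
\end{enumerate}
\end{theorem}

We know of no earlier bound of Shearer--Johansson type, for the independence number or the chromatic number at a given maximum degree, whose leading constant has been shown to be sharp.

The proofs use a random process that maintains vertex weights, in the tradition of Johansson \cite{J1,J2}; see also \cite{MS}. Selecting a vertex $u$ deletes its neighbors, and the surviving weights are rescaled to compensate. On average this increases the total weight of the edges by the weight of the edges inside $N(u)$. Johansson cancels the increase by boosting a random color class of $N(u)$, and that idea is the source of Theorem~\ref{order}.

To reach the constant $4$ we avoid most of the increase instead. We choose a very sparse random set of \emph{roots}, delete their neighborhoods at negligible cost, and select vertices that are adjacent to many roots. The selected neighbors of a root must lie in one color class, so each root costs a factor of about $k$ in the supply of vertices. We can therefore afford $j\approx\log D/\log k$ roots for each selected vertex. In a neighborhood of weight $d$, suitably chosen roots reduce the weight of the edges, counted as ordered pairs, to about $d^2/(4j)$. The $4$ comes from the inequality $x(1-x)\le1/4$. The reuse of a sparse random set of roots was suggested to us by the work of Janzer, Sudakov, and Tomon \cite{JST} on small dense subgraphs.
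\medskip

\noindent\textbf{Organization.} Section 2 collects our tools. In Section 3 we describe the process and deduce the results on independent sets, and in Section 4 we deduce the coloring results. Both sections rely on claims that are proved in Section 5. Section 6 contains the extremal graphs, and Section 7 lists some open problems.

Logarithms are natural, $\log^+x=\max\{\log x,0\}$, and $N(\cdot)$ denotes the open neighborhood.

\section{Preliminaries}

We begin with a crude bound that will finish our balanced colorings. It is the $k$-partite version of \cite[Lemma 2.2]{C}, with the same proof.

\begin{lemma}\label{finish}
If $G$ is a $k$-partite graph of maximum degree at most $\D$ with $n\ge2k\D$ vertices in each part, then $\chi_B(G)\le k\D+1$.
\end{lemma}

\begin{proof}
Suppose $V_1\cup\dots\cup V_{i-1}$ has been split into $n$ independent sets, each with one vertex in each of these parts. Join such a set to a vertex of $V_i$ if their union is independent. The resulting bipartite graph has minimum degree at least $n-k\D\ge n/2$, so it has a perfect matching by Hall's theorem. By induction, $V(G)$ splits into $k$-holes of size $1$. Each of these sends edges to at most $k\D$ others, so we can color them greedily.
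\end{proof}

We use the inequalities of Markov, Chebyshev, and Chernoff, and the symmetric local lemma; see \cite{AS}. The last of these says that if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $b$ of the others, where $ep(b+1)\le1$, then with positive probability none of them occurs. We also use the fact that if $N$ is Poisson with mean $\lambda$, and $A_1,A_2,\dots$ are copies of a bounded random variable $A$, all independent, then
\begin{equation}\label{poisson}
\E\prod_{i=1}^NA_i=\exp\big(\lambda(\E A-1)\big).
\end{equation}

A random set $I\subseteq V(G)$ is \emph{$\ell$-local} if it is produced by a rule of the following kind. Independent random variables are attached to the vertices, and whether $v\in I$ is decided from the labeled subgraph induced on the ball of radius $\ell$ around $v$ and the variables attached to that ball. Vertices at distance more than $2\ell$ then behave independently, which gives the next lemma.

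\begin{lemma}\label{variance}
If $G$ has maximum degree at most $\D$, where $\D\ge2$, and $I$ is $\ell$-local, then $\operatorname{Var}|I\cap U|\le\D^{2\ell+1}|U|$ for every $U\subseteq V(G)$.
\end{lemma}

\section{Finding large independent sets}

Every $k$-partite graph is locally $k$-colorable, and all our positive results follow from one proposition.

\begin{proposition}\label{main}
There is an absolute constant $c>0$ such that for each $\e>0$ there is $C=C(\e)$ with the following property. Let $2\le k\le\D^{1/C}$, and let $G$ be a locally $k$-colorable graph of maximum degree at most $\D$.
\begin{enumerate}
\item[(a)] $G$ has a $(\log^2\D)$-local random independent set $I$ with $\P[v\in I]\ge\frac{c\log\D}{\D\log k}$ for all $v$.
\item[(b)] If $k\ge(\log\D)^C$, then $G$ has a $(\log^2\D)$-local random independent set $I$ with
\[
\P[v\in I]\ge\frac{4-\e}{\deg(v)+\e\D}\cdot\frac{\log\D}{\log k}\qquad\text{for all }v.
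\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the first parts of Theorems~\ref{order}, \ref{sharp}, and \ref{local}]
For Theorem~\ref{sharp}, delete the vertices of degree more than $\D=D/\e$. Each part keeps at least $(1-\e)n$ vertices, and their average degree is at most $D$. Apply Proposition~\ref{main}(b) with $\e^2$ in place of $\e$. By convexity,
\[
\E|I\cap V_i|\ge\frac{(4-\e^2)(1-\e)}{1+\e}\cdot\frac{\log D}{D\log k}\,n
\]
for each $i$. By Lemma~\ref{variance} and Chebyshev's inequality, if $n$ is large, then with positive probability all $k$ of these random variables are within $n^{2/3}$ of their means. Trim $I$ to a $k$-hole and rescale $\e$. Theorem~\ref{local}(1) follows from the same expectation bound applied to the whole vertex set. For Theorem~\ref{order}, argue in the same way with $\D=2D$ and part (a).
\end{proof}

We turn to Proposition~\ref{main}. We may assume that $\e\le1/100$, and in case (a) we take $\e=1/100$. Since $\D\ge2^C$, we may treat $\D$ as large in terms of $\e$. Put
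\[
L=\log\D,\qquad M=\e^{-3},\qquad K=\e^{-4},\qquad\eta=\e^7/8.
\]
In case (b) we also put
\[
j=\Big\lfloor(1-3\e)\frac{L}{\log k}\Big\rfloor,\qquad m=\lceil\e^{-8}\rceil,\qquad\Gamma=\lceil L^3\rceil,\qquad\rho=L^{-3m-2},\qquad\gamma=\e^3/9.
\]
We take $C\ge(3m+5)/\e$, so that $j\ge(1-4\e)L/\log k$. For each vertex $u$, fix a proper coloring $\varphi_u\colon N(u)\to[k]$, chosen as a function of $G[N(u)]$.

\subsection*{Weights and plans}

The state of the process is a vector of weights $w_v\ge0$. Call $v$ \emph{live} if $w_v>0$, and write
\[
d(v)=\sum_{u\in N(v)}w_u,\qquad r_v=\frac{w_v}{d(v)+\e}.
\]
The state will always be \emph{admissible}, meaning that $w_v\le\D^{\e-1}$ and $d(v)\le M$ for every live $v$. Thus every live $v$ satisfies
\begin{equation}\label{rates}
r_v\le\D^{\e-1}/\e\qquad\text{and}\qquad\sum_{u\in N(v)}r_u\le K.
\end{equation}

The following claim, which holds for all graphs, tells a vertex which roots it should look for. The multipliers $Y_v$ allow us to control each vertex separately, and not only on average.

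\begin{claim}\label{plan}
Let $H$ be a graph with positive vertex weights $w_v$ of total at most $d$, where $d>0$, and let $j\ge1$ be an integer. There is a finitely supported random pair $(P,Y)$, with $P\subseteq V(H)$ and $Y\in[0,2/\e]^{V(H)}$, such that the following hold with $Q=V(H)\setminus N_H(P)$.
\begin{enumerate}
\item[(i)] $|P|\le j$, and $\P[P=P_0]\le\prod_{z\in P_0}\frac{8j^2w_z}{\e^2d}$ for every set $P_0$.
\item[(ii)] $\E[Y_v\mid P]=1$ for every $v$.
\item[(iii)] For every $v$,
\[
\sum_{v'\in N_H(v)}w_{v'}\,\E\big[\one_{v,v'\in Q}\,Y_vY_{v'}\big]\le(1+3\e)\frac{d}{4j}.
\]
\end{enumerate}
\end{claim}

In case (b), for each live $u$, apply the claim to the graph induced by the live neighbors of $u$, with $d=d(u)+\e$. Call the resulting pair $(P_u,Y^u)$ the \emph{plan} of $u$. Write $Q_u$ for the corresponding set $Q$, and put $\pi_u(P)=\P[P_u=P]$.

\subsection*{One trial}

A \emph{trial of intensity $h$} is the following experiment on the live vertices. It does not itself change the weights. We describe it first in case (b).

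\begin{enumerate}
\item Each $z$ independently becomes a \emph{root} with probability $\rho w_z$, and each root receives an independent uniform color $c_z\in[k]$. Let $S_u$ be the set of roots in $N(u)$. Say that $u$ \emph{agrees} if $\varphi_z(u)=c_z$ for all $z\in S_u$. With $\sigma_u(P)=\P[S_u=P]$, define
\[
\Lambda_u=\one_{u\text{ agrees}}\cdot k^{|S_u|}\,\frac{\pi_u(S_u)}{\sigma_u(S_u)}.
\]
This is a change of measure: for every function $f$,
\begin{equation}\label{tilt}
\E[\Lambda_uf(S_u)]=\E f(P_u),\qquad\text{and in particular}\quad\E\Lambda_u=1.
\end{equation}

\item Put $g_v=\sum_{u\in N(v)}r_u\Lambda_u$. Call $v$ \emph{light} if $hg_v\le\gamma$, and \emph{heavy} otherwise. In addition, call $v$ \emph{lost} if $hg_v>L^2$ or if $v$ is adjacent to a root.

\item For each $u$ with $\Lambda_u>0$, define a random vector $W^u$ on the live neighbors of $u$. With probability $1-\e$, sample $Y^u$ conditionally on $P_u=S_u$ and set
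\[
W^u_v=\frac{Y^u_v}{1-\e}\,\one_{v\text{ light}}.
\]
With probability $\e$, choose $i\in[k]$ uniformly and set
\[
W^u_v=\frac k\e\,\one_{v\text{ heavy}}\,\one_{\varphi_u(v)=i}.
\]
Given the roots and their colors, each $W^u_v$ has mean $1$.

\item Put $\lambda_u=hr_u\Lambda_u$. Each $u$ receives a Poisson number of \emph{calls} and a Poisson number of \emph{boosts}, both with mean $\lambda_u$. Each boost at $u$ carries its own copy of $W^u$. Given the roots and their colors, all these choices are independent.

\item Set $Z_v=0$ if $v$ is lost or some neighbor of $v$ is called. Otherwise set
\[
Z_v=e^{hg_v}\prod_{u\in N(v)}\ \prod_{\text{boosts at }u}W^u_v.
\]
\end{enumerate}

In case (a) the trial is simpler and uses no plans. There are no roots, $\Lambda_u=1$ for all $u$, every live vertex is declared heavy, and no vertex is lost. The first alternative in item 3 is then $W^u=0$.

\subsection*{The process}

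One \emph{step} consists of independent trials, all run from the same state $w$. In case (a) there is one trial, of intensity $\eta$. In case (b) there are, for each $i\in[m]$, exactly $\Gamma^i$ trials of intensity $h_i=\eta\Gamma^{-i}/m$. In both cases the intensities add up to $\eta$. The $m$ different scales serve to make heavy vertices that are not lost rare.

Let $X$ be the set of vertices that are called during the step and have no neighbor called during the step. Let $F_v$ be the product of the values $Z_v$ over all trials, and replace each positive weight $w_v$ by $w_vF_v$. Finally \emph{clean} the state: simultaneously set to zero the weight of every $v$ that now has $w_v>\D^{\e-1}$ or $d(v)>M$. The new state is admissible.

\begin{claim}\label{step}
In a step from an admissible state, every live $v$ satisfies:
\begin{enumerate}
\item $1-\beta\le\E F_v\le1$;
\item $\sum_{v'\in N(v)}w_{v'}\E[F_vF_{v'}]\le(1+\theta\eta)d(v)$;
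\item $\E[F_v\log^+F_v]\le\kappa\eta$;
\item $(1-2\e)\eta r_v\le\P[v\in X]\le\eta r_v$.
\end{enumerate}
In case (a) we may take $\beta=\theta=0$ and $\kappa=K(1+\log(k/\e))$. In case (b) we may take
\[
\beta=O_\e(L^{-2}),\qquad\theta=\frac{1+7\e}{4j},\qquad\kappa=K\big(1+\log(3/\e)\big)+\frac Km\log k.
\]
\end{claim}

\begin{proof}[Proof of Proposition~\ref{main}]
Start with all weights equal to $1/\D$ and run $T$ steps, where
\[
T=\Big\lfloor\frac{\e^2L}{2\eta\kappa}\Big\rfloor\ \text{ in case (a)},\qquad T=\Big\lceil\frac{4j\log(1/\e)}{\eta}\Big\rceil\ \text{ in case (b)}.
\]
Put $\tau=T\eta$. In both cases $T=O_\e(L)$ and, for large $C$,
\begin{equation}\label{three}
T\beta\le\e,\qquad e^{\theta\tau}\le\e^{-2},\qquad\tau\kappa\le\e^2L/2.
\end{equation}
For the last inequality in case (b), note that $\tau\le5\log(1/\e)L/\log k$, that $k$ is large in terms of $\e$, and that $5\log(1/\e)K/m\le\e^2/4$.

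Let $X_0,\dots,X_{T-1}$ be the sets produced by the steps, and let $I$ be their union. Each $X_t$ is independent. The neighbors of a called vertex have weight zero after the step and are never called later, so $I$ is independent. A step looks only a bounded distance from each vertex, so $I$ is $(\log^2\D)$-local.

Fix a vertex $v$. Let $y_t$ and $d_t$ be the values of $\D w_v$ and $d(v)$ after $t$ steps, so $y_0=1$ and $d_0=\deg(v)/\D\le1$. Let $y_t^*$ and $d_t^*$ be their values in the next step, just before cleaning. By Claim~\ref{step}(1), $\E y_t\le1$. We show that cleaning removes little weight. Put
\[
a_t=\E\big[y_t^*\one_{d_t^*>M}\big],\qquad b_t=\E\big[y_t^*\one_{y_t^*>\D^\e}\big].
\]
By Claim~\ref{step}(2),
\[
\E[y_{t+1}d_{t+1}]+Ma_t\le\E[y_t^*d_t^*]\le(1+\theta\eta)\E[y_td_t].
\]
Iterating and using \eqref{three}, we get
\begin{equation}\label{edges}
\E[y_td_t]\le e^{\theta\eta t}d_0\qquad\text{and}\qquad\sum_{t<T}a_t\le\frac{e^{\theta\tau}}M\le\e.
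\end{equation}
Next let $\psi(y)=y\log(1+y)$. Since $\log(1+yF)\le\log(1+y)+\log^+F$, parts (1) and (3) of Claim~\ref{step} give
\[
\E\psi(y_{t+1})+\e Lb_t\le\E\psi(y_t^*)\le\E\psi(y_t)+\kappa\eta.
\]
Hence $\sum_{t<T}b_t\le(\log2+\tau\kappa)/(\e L)\le\e$. As $\E y_{t+1}\ge\E y_t-\beta-a_t-b_t$, we conclude that $\E y_t\ge1-3\e$ for all $t\le T$.

By the Cauchy--Schwarz inequality and \eqref{edges},
\[
\E\Big[\frac{y_t}{d_t+\e}\Big]\ge\frac{(\E y_t)^2}{\E[y_t(d_t+\e)]}\ge\frac{(1-3\e)^2e^{-\theta\eta t}}{d_0+\e}.
\]
Given the history up to the end of any step, the probability that $v$ is selected in a later step is at most $\tau\D^{\e-1}/\e\le\e$, by \eqref{rates} and Claim~\ref{step}(4). Considering the last time that $v$ is selected, and using Claim~\ref{step}(4) again, we obtain
\[
\P[v\in I]\ge(1-\e)\sum_{t<T}\P[v\in X_t]\ge\frac{1-9\e}{\deg(v)+\e\D}\int_0^\tau e^{-\theta s}\,ds.
\]
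In case (a) the integral equals $\tau$, which is at least an absolute constant times $L/\log k$. In case (b) we have $\theta\tau\ge\log(1/\e)$, so the integral is at least $(1-\e)/\theta=(4-O(\e))L/\log k$. Rescaling $\e$ completes the proof.
\end{proof}

\section{Colorings and balanced colorings}

We prove the second parts of Theorems~\ref{order}, \ref{sharp}, and \ref{local} together. Fix $0<\e\le1/100$. Assume the hypotheses of case (a) or case (b) of Proposition~\ref{main}, with a sufficiently large $C$, and put
\[
A(\D)=\frac c2\cdot\frac{\log\D}{\log k}\ \text{ in case (a)},\qquad A(\D)=(4-17\e)\frac{\log\D}{\log k}\ \text{ in case (b)}.
\]
We first make the random independent set uniform and prevent it from crowding into one neighborhood.

\begin{claim}\label{uniform}
$G$ has a $(2\log^2\D)$-local random independent set $I$ such that, for every $v$, we have $\P[v\in I]=p:=A(\D)/\D$ and, with probability one, $|I\cap N(v)|\le2\D^{1-\e}$.
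\end{claim}

In one \emph{round}, take independent copies $I_1,\dots,I_q$ of this set, where $q=\lceil(1+3\e)\e/p\rceil$. Use the sets $J_i=I_i\setminus(I_1\cup\dots\cup I_{i-1})$ as color classes. Call $v$ \emph{bad} if more than $(1-\e)\D$ of its neighbors remain uncolored.

\begin{claim}\label{bad}
Each vertex is bad with probability at most $\exp(-\D^{\e/2})$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{local}(2)]
The event that $v$ is bad is mutually independent of all but at most $\D^{4\log^2\D+3}$ of the other such events. By Claim~\ref{bad} and the local lemma, some outcome has no bad vertex. Thus $q\le(1+4\e)\e\D/A(\D)$ colors lower the bound on the maximum degree of the uncolored graph by $\e\D$.

Start with $\D=D$ and repeat until the bound drops below $D_*=D/(k\log^2D)$. For large $C$, the hypotheses hold in every round, $A(\D)\ge(1-\e)A(D)$ throughout, and there are at most $\e^{-1}\log D$ rounds. The decrements $\e\D$ add up to at most $D$, so the rounds use at most
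\begin{equation}\label{total}
\frac{1+4\e}{1-\e}\cdot\frac{D}{A(D)}
\end{equation}
colors. A further $D_*+1$ colors finish the coloring greedily. Rescaling $\e$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{order}(2) and \ref{sharp}(2)]
Let $G$ be $k$-partite with parts of size $n$, where $n$ is large in terms of $\D$. We modify a round so that all its color classes are $k$-holes.

Each $J_i$ is local, and $\P[v\in J_i]=p(1-p)^{i-1}$ does not depend on $v$. By Lemma~\ref{variance}, Claim~\ref{bad}, and the inequalities of Chebyshev and Markov, there is an outcome in which every $|J_i\cap V_a|$ is within $n^{2/3}$ of its mean and at most $2kn\exp(-\D^{\e/2})$ vertices are bad. Uncolor at most $2kqn^{2/3}$ vertices so that every $J_i$ becomes a $k$-hole. Let $B$ consist of these vertices together with the uncolored bad vertices. Then $|B|\le n/\D^3$, and each part has at least $0.9n$ uncolored vertices.

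For each $a\in[k]$ in turn, extend the independent set $B\cap V_a$ to a $k$-hole by greedily adding uncolored vertices outside $B$, and give this hole a new color. At any time at most $k|B|(\D+2)\le n/10$ of the $0.9n$ vertices in a part are unavailable, so this succeeds. The vertices that are still uncolored induce a balanced graph with parts of size at least $n/2$. None of them is bad, and all of them were uncolored before the adjustment. Hence this graph has maximum degree at most $(1-\e)\D$.

Repeat as in the previous proof. The number of rounds is bounded in terms of $D$, so the parts stay large if $n\ge N_0(D)$. Finish with Lemma~\ref{finish}. Beyond \eqref{total} we have used at most $k\e^{-1}\log D+kD_*+1\le\e D/A(D)$ colors. Case (a), with $\e=1/100$, gives Theorem~\ref{order}(2). Case (b) gives Theorem~\ref{sharp}(2) after rescaling $\e$.
\end{proof}

\section{Proofs of intermediate claims}

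\begin{proof}[Proof of Claim~\ref{plan}]
We may assume that $H$ has a vertex. The statement is unchanged if $w$ and $d$ are scaled together, so assume that $d=4j$. Put $\delta=\e^2/2$. The second condition in (i) now reads $\P[P=P_0]\le\prod_{z\in P_0}(jw_z/\delta)$.

Conditions (i) and (ii) are preserved under mixtures of distributions. Write $x_v$ for the left side of (iii), which is linear in the distribution. The vectors $x$ arising from pairs that satisfy (i) and (ii) therefore form a bounded convex set. We need this set to meet $\{x:x_v<1+3\e\text{ for all }v\}$. By the separation theorem, it suffices to find, for every vector $a$ with positive entries, a pair satisfying (i), (ii), and
\begin{equation}\label{dual}
\sum_vw_va_vx_v\le\big(1+\tfrac52\e\big)\Sigma,\qquad\text{where }\Sigma=\sum_vw_va_v.
\end{equation}
Indeed, a separating functional would have nonnegative coefficients. By boundedness and the slack in \eqref{dual}, we could perturb it to have positive ones.

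\emph{Choosing $P$.} For $s\ge0$ put $b_v(s)=sa_v+\frac14$. Given the current set $Q=V(H)\setminus N_H(P)$, call $z\in Q$ \emph{$s$-rich} if
\[
\sum_{v\in Q\cap N_H(z)}w_vb_v(s)\ge1.
\]
Start with $P=\emptyset$ and $s=0$, and repeat the following at most $j$ times. Raise $s$, if necessary, to the least value at which the $s$-rich vertices have total weight at least $\delta$; if there is no such value, stop. Then choose an $s$-rich vertex with probability proportional to its weight, and add it to $P$. A chosen vertex stays in $Q$ but has no neighbor there, so it is not chosen again. Each choice equals $z$ with conditional probability at most $w_z/\delta$. Summing over the orderings of $P_0$ proves (i).

\emph{Choosing $Y$.} Condition on the whole run. We define $Y$ with $\E Y_v=1$ for all $v$, which gives (ii). We then bound
\[
\Phi=\sum_{(v,v')}w_vw_{v'}a_v\,\E[Y_vY_{v'}],
\]
where the sum is over ordered pairs of adjacent vertices in the final set $Q$. The left side of \eqref{dual} is the average of $\Phi$ over the runs.

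Suppose that the run stopped before $j$ choices. Every non-isolated vertex of $H[Q]$ is $s$-rich for large $s$, so these vertices have total weight less than $\delta$. Taking $Y_v=1$ for all $v$ gives $\Phi\le\delta\Sigma$.

Now suppose that $j$ choices were made. Let $s$ be the final value of the parameter and write $b_v=b_v(s)$. Each choice removed from $Q$ a set on which $\sum w_vb_v\ge1$. The total weight is at most $4j$, so
\begin{equation}\label{left}
\sum_{v\in Q}w_vb_v\le\Big(s\Sigma+\frac{4j}{4}\Big)-j=s\Sigma.
\end{equation}
Since $Q$ contains $P$, this forces $s>0$. Let $R$ be the set of $z\in Q$ with $\sum_{v\in Q\cap N_H(z)}w_vb_v>1$. Consider the moment when the parameter was raised to its final value. At that moment every vertex of $R$ was $s'$-rich for all $s'<s$ close enough to $s$. Hence $R$ has weight less than $\delta$.

Put $\xi_v=(sa_v-\frac14)/(sa_v+\frac14)\in(-1,1)$, and let $\sigma$ be a uniform random sign. Independently, let $Y'=\one_{V(H)\setminus R}/(1-\e)$ with probability $1-\e$, and $Y'=\one_R/\e$ with probability $\e$. Define
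\[
Y_v=(1+\sigma\xi_v)Y'_v.
\]
Then $0\le Y_v\le2/\e$ and $\E Y_v=1$. Pairs with exactly one vertex in $R$ contribute nothing to $\Phi$. Pairs inside $R$ have $\E[Y_vY_{v'}]\le2/\e$, so they contribute at most $(2\delta/\e)\Sigma=\e\Sigma$. Pairs inside $Q\setminus R$ have $\E[Y_vY_{v'}]=(1+\xi_v\xi_{v'})/(1-\e)$. The identity $\frac12(sa_v+sa_{v'})=b_vb_{v'}(1-\xi_v\xi_{v'})$ gives
\[
\tfrac12(sa_v+sa_{v'})(1+\xi_v\xi_{v'})\le b_vb_{v'}.
\]
By symmetry in $v$ and $v'$, the definition of $R$, and \eqref{left}, these pairs contribute at most
\[
\frac1{(1-\e)s}\sum_{v\in Q\setminus R}w_vb_v\sum_{v'\in Q\cap N_H(v)}w_{v'}b_{v'}\le\frac1{(1-\e)s}\sum_{v\in Q}w_vb_v\le\frac\Sigma{1-\e}.
\]
Thus $\Phi\le(\e+\frac1{1-\e})\Sigma\le(1+\frac52\e)\Sigma$, which proves \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{step}]
Within a trial, let $\mathcal S$ denote the roots together with their colors. If $v$ is not lost, then $Z_v$ is the product over $u\in N(v)$ of the factors
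\[
e^{\lambda_u}\,\one_{u\text{ is not called}}\prod_{\text{boosts at }u}W^u_v.
\]
Given $\mathcal S$, these factors are independent and have mean $1$. By \eqref{poisson}, for distinct live $v$ and $v'$,
\begin{align}
\E[Z_v\mid\mathcal S]&=\one_{v\text{ not lost}},\label{mean}\\
\E[Z_vZ_{v'}\mid\mathcal S]&=\one_{v,v'\text{ not lost}}\;e^{x},\qquad\text{where }x=\sum_{u\in N(v)\cap N(v')}\lambda_u\,\E[W^u_vW^u_{v'}\mid\mathcal S].\label{pair}
\end{align}
Also $\E g_v\le K$ by \eqref{rates} and \eqref{tilt}.
\smallskip

\emph{Part (1).} In case (a) this is \eqref{mean}. In case (b), Markov's inequality shows that $v$ is lost in a trial of intensity $h$ with probability at most $hK/L^2+\rho M$. There are at most $2\Gamma^m$ trials. So by \eqref{mean} we may take $\beta=\eta K/L^2+2\Gamma^m\rho M=O_\e(L^{-2})$.
\smallskip

\emph{Part (2).} Let $v$ and $v'$ be live and adjacent. If either is heavy, then $W^u_vW^u_{v'}=0$ for every common neighbor $u$, because $\varphi_u(v)\ne\varphi_u(v')$. Then $x=0$ in \eqref{pair}. This settles case (a).

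In case (b), if both vertices are light, then
\[
\E[W^u_vW^u_{v'}\mid\mathcal S]=\frac{1}{1-\e}\,\E[Y^u_vY^u_{v'}\mid P_u=P]\quad\text{at }P=S_u.
\]
Moreover $x\le(3/\e)^2\gamma=\e$, so $e^x\le1+(1+\e)x$. If neither vertex is lost, then neither is adjacent to a vertex of $S_u$. Taking expectations in \eqref{pair} and using \eqref{tilt}, we get
\[
\E[Z_vZ_{v'}]\le1+\frac{1+\e}{1-\e}\,h\,c_{vv'},\qquad\text{where }c_{vv'}=\sum_{u\in N(v)\cap N(v')}r_u\,\E\big[\one_{v,v'\in Q_u}Y^u_vY^u_{v'}\big].
\]
By \eqref{rates}, $c_{vv'}\le4K/\e^2$, so $\frac{1+\e}{1-\e}\eta c_{vv'}\le\e$. Multiplying over the independent trials gives
\[
\E[F_vF_{v'}]\le\exp\Big(\frac{1+\e}{1-\e}\,\eta c_{vv'}\Big)\le1+\frac{(1+\e)^2}{1-\e}\,\eta c_{vv'}.
\]
Finally, Claim~\ref{plan}(iii) yields
\[
\sum_{v'\in N(v)}w_{v'}c_{vv'}\le\sum_{u\in N(v)}r_u\,(1+3\e)\frac{d(u)+\e}{4j}=(1+3\e)\frac{d(v)}{4j}.
\]
Part (2) follows, since $(1+\e)^2(1+3\e)/(1-\e)\le1+7\e$.
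\smallskip

\emph{Part (3).} Put $B_v=3/\e$ if $v$ is light and $B_v=k/\e$ if $v$ is heavy, so that $W^u_v\le B_v$. If $n_v$ is the number of boosts in $N(v)$, then $\log^+Z_v\le hg_v+n_v\log B_v$. Equation \eqref{mean} remains true if we also condition on the numbers of boosts, and $\E[n_v\mid\mathcal S]=hg_v$. Therefore
\[
\E[Z_v\log^+Z_v\mid\mathcal S]\le\one_{v\text{ not lost}}\;hg_v(1+\log B_v).
\]
The trials are independent and each $Z_v$ has mean at most $1$. So $\E[F_v\log^+F_v]$ is at most the sum of $\E[Z_v\log^+Z_v]$ over the trials. This settles case (a).

In case (b), the distribution of $g_v$ is the same in all trials, and we obtain
\[
\E[F_v\log^+F_v]\le\eta K\big(1+\log(3/\e)\big)+\frac{\eta\log k}m\sum_{i=1}^m\E\big[g_v\one_{\gamma<h_ig_v\le L^2}\big].
\]
Since $\Gamma\ge L^2/\gamma$, the intervals $(\gamma/h_i,L^2/h_i]$ are disjoint. Hence the last sum is at most $\E g_v\le K$.
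\smallskip

\emph{Part (4).} We first show that, in one trial,
\begin{equation}\label{lambda}
\Lambda_u\le\D^{1-2\e}\quad\text{for live }u,\qquad\E[\Lambda_u\Lambda_v]\le2\quad\text{for adjacent live }u,v.
\end{equation}
This is trivial in case (a). In case (b), every set $P$ of live neighbors of $u$ has
\[
\sigma_u(P)\ge(1-\rho M)\prod_{z\in P}\rho w_z\ge\frac12\prod_{z\in P}\rho w_z.
\]
We also have $16j^2/(\e^3\rho)\le L^{3m+5}\le k^\e$. So Claim~\ref{plan}(i), with $d\ge\e$, gives
\[
\Lambda_u\le2\Big(\frac{8j^2k}{\e^3\rho}\Big)^j\le k^{(1+\e)j}\le\D^{1-2\e}.
\]
For the second bound, let $\mathcal E$ be the event that $N(u)\cap N(v)$ contains no root. Then $\P[\mathcal E]\ge1-\rho M\ge\frac12$. A common neighbor $z$ has $\varphi_z(u)\ne\varphi_z(v)$, so if $z$ is a root then $u$ and $v$ cannot both agree. Thus $\Lambda_u\Lambda_v=0$ outside $\mathcal E$. Given $\mathcal E$, the variables $\Lambda_u$ and $\Lambda_v$ are independent, and each has mean at most $1/\P[\mathcal E]$. Hence $\E[\Lambda_u\Lambda_v]\le1/\P[\mathcal E]\le2$.

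Let $\mu_u$ be the sum of $\lambda_u$ over all trials of the step. Then $\E\mu_u=\eta r_u$. By \eqref{rates} and \eqref{lambda}, we have $\mu_u\le\e$ always, and $\E[\mu_u\mu_v]\le2\eta^2r_ur_v$ for adjacent $u,v$. Given the colored roots of all trials, the numbers of calls at the vertices are independent Poisson variables with means $\mu_u$. So the conditional probability that $v\in X$ lies between $(1-\e)\mu_v-\mu_v\sum_{u\in N(v)}\mu_u$ and $\mu_v$. Taking expectations and using $2\eta K\le\e$ proves part (4).
\end{proof}

\begin{proof}[Proof of Claim~\ref{uniform}]
Let $U$ contain each vertex independently with probability $\D^{-\e}$, and put $\D_1=(1+\e)\D^{1-\e}$. Let $U'$ consist of those $v\in U$ for which every vertex of $N(v)\cup\{v\}$ has at most $\D_1$ neighbors in $U$. Then every vertex of $G$ has at most $\D_1$ neighbors in $U'$. By the Chernoff bound and a union bound, $\P[v\in U']\ge(1-\e)\D^{-\e}$.

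Apply Proposition~\ref{main} to $G[U']$, with $\D_1$ in place of $\D$. The resulting set is $(2\log^2\D)$-local in $G$. In case (b) it contains each vertex with probability at least
\[
(1-\e)\D^{-\e}\cdot\frac{4-\e}{(1+\e)\D_1}\cdot\frac{\log\D_1}{\log k}\ge\frac{(1-\e)^2(4-\e)}{(1+\e)^2}\cdot\frac{\log\D}{\D\log k}\ge p.
\]
Case (a) is the same. Discard each vertex independently, with the appropriate probability, to make every marginal exactly $p$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{bad}]
Put $b=2\D^{1-\e}$ and $x_i=|J_i\cap N(v)|$, so that $0\le x_i\le b$. Suppose that more than $(1-\e)\D$ neighbors of $v$ lie outside $I_1\cup\dots\cup I_{i-1}$. Then $x_i$ has conditional mean at least $(1-\e)p\D$, and by convexity
\[
\E\big[e^{-\e x_i/b}\mid I_1,\dots,I_{i-1}\big]\le\exp\big(-(1-e^{-\e})(1-\e)p\D/b\big).
\]
If $v$ is bad, then this supposition holds for every $i$, and $\sum_ix_i<\e\D$. Multiplying the conditional bounds and applying Markov's inequality, we find that $v$ is bad with probability at most
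\[
\exp\Big(\frac\D b\big(\e^2-(1-e^{-\e})(1-\e)pq\big)\Big)\le\exp(-\e^3\D/b)\le\exp(-\D^{\e/2}).
\]
Here we used $pq\ge(1+3\e)\e$ and $1-e^{-\e}\ge\e(1-\e/2)$.
\end{proof}

\section{The extremal graphs}

Our examples are unions of randomly placed complete $k$-partite graphs. They can be viewed as conflict graphs, in the sense of \cite{FGLSS}, of random constraint systems over an alphabet of size $k$.

\begin{proof}[Proof of Theorem~\ref{examples}]
Put
\[
r=\Big\lceil\frac{2\log(eD)}{\log k}\Big\rceil,\qquad s=\Big\lfloor\frac D{rk}\Big\rfloor,\qquad x=\frac2{ks}.
\]
For large $C$ we have $2/D\le x\le(4+\e/2)\frac{\log D}{D\log k}$. Let $N$ be a large multiple of $k$, and take a set of $ksN$ vertices.

A \emph{layer} is a partition of the vertices into cells $B_{b,i}$ of size $s$, where $b\in[N]$ and $i\in[k]$. Its \emph{blocks} are the sets $\bigcup_iB_{b,i}$. Its edges join all pairs of vertices in different cells of the same block. Let $G$ be the union of $r$ independent random layers, distributed as specified below. The maximum degree is at most $rks\le D$. An independent set meets at most one cell in each block. So for every layer there is a map $f\colon[N]\to[k]$ such that the set is contained in $\bigcup_bB_{b,f(b)}$.

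For (1), fix parts $V_1,\dots,V_k$ of size $n=sN$. In each layer, let $(B_{b,i})_{b\in[N]}$ be a uniformly random partition of $V_i$ into cells, independently for each $i$. Then $G$ is $k$-partite. Fix a set with $t=xn=2N/k$ vertices in each part. By the inequality of arithmetic and geometric means, it is independent in a given layer with probability at most
\[
\sum_f\prod_{i=1}^k\Big(\frac{|f^{-1}(i)|}N\Big)^t\le k^N\cdot k^{-kt}=k^{-N}.
\]
There are at most $(e/x)^{2N}$ such sets, and $k^r\ge(eD)^2$. So the expected number of $k$-holes of size $t$ is at most $\big((e/x)^2k^{-r}\big)^N\le4^{-N}$. This proves (1).

For (2), let each layer be a uniformly random partition of the whole vertex set into cells. Each set $\bigcup_bB_{b,f(b)}$ is then a uniformly random set containing a $1/k$ fraction of the vertices. So a fixed set of $2N=x\cdot ksN$ vertices is independent in a given layer with probability at most $k^N\cdot k^{-2N}$. The same union bound shows that $\alpha(G)<2N$ with probability at least $1-4^{-N}$.

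Delete every pair of vertices that lies in two blocks, and every triple whose three pairs lie in three different blocks. The blocks involved in such a configuration belong to different layers. A given pair lies in a block of a given layer with probability at most $1/N$, so the expected number of deleted vertices is $O_D(1)$. Hence some outcome has $\alpha(G)<2N$ and at most $\sqrt N$ deleted vertices. In the remaining graph each pair lies in at most one block, and each triangle lies inside a block. Thus every neighborhood is a disjoint union of $(k-1)$-partite graphs, which proves (2).
\end{proof}

\section{Concluding remarks}

The independent sets of Proposition~\ref{main} come from a local rule of radius $O_\e(\log\D)$. In the range of Theorems~\ref{sharp} and \ref{local}, local algorithms therefore attain the optimal worst-case guarantee. They even find asymptotically maximum independent sets in the random graphs of Theorem~\ref{examples}(2). This contrasts with random regular graphs, where they reach only half of the optimum \cite{RV}.

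We have not determined the leading constant for any fixed $k$. In particular, the factor of $2$ in Theorem~\ref{old} and in Shearer's theorem remains open. Our process draws fresh roots at every step, so the roots must have density a negative power of $\log\D$. Each root then costs a factor $k(\log\D)^{O_\e(1)}$ instead of $k$, and this is the only place where $k$ must grow with $\D$. Theorem~\ref{examples} has no such restriction. We conjecture that Theorems~\ref{sharp} and \ref{local} hold whenever $C\le k\le D^{1/C}$. A proof along our lines would need roots that stay useful for many steps while the weights around them change.

Finally, it would be interesting to know whether Theorem~\ref{local}(2) holds for the list chromatic number, and how the answer depends on $R$ when $k=D^{1/R}$ with $R$ fixed.

\begin{thebibliography}{99}
\small

\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

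\bibitem{A} N. Alon, Independence numbers of locally sparse graphs and a Ramsey type problem, \emph{Random Structures Algorithms} 9 (1996), 271--278.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ASSW} M. Axenovich, J.-S. Sereni, R. Snyder, and L. Weber, Bipartite independence number in graphs with bounded maximum degree, \emph{SIAM J. Discrete Math.} 35 (2021), 1136--1148.

\bibitem{BGG} N. Bansal, A. Gupta, and G. Guruganesh, On the Lov\'asz theta function for independent sets in sparse graphs, \emph{SIAM J. Comput.} 47 (2018), 1039--1055.

\bibitem{C} D. Chakraborti, Extremal bipartite independence number and balanced coloring, \emph{European J. Combin.} 113 (2023), 103750.

\bibitem{DKPS} E. Davies, R. J. Kang, F. Pirot, and J.-S. Sereni, Graph structure via local occupancy, arXiv:2004.14361.

\bibitem{Dh} A. Dhawan, Balanced independent sets and colorings of hypergraphs, arXiv:2311.01940.

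\bibitem{DJM} A. Dhawan, O. Janzer, and A. Methuku, Independent sets and colorings of $K_{t,t,t}$-free graphs, arXiv:2511.17191.

\bibitem{FGLSS} U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra, and M. Szegedy, Interactive proofs and the hardness of approximating cliques, \emph{J. ACM} 43 (1996), 268--292.

\bibitem{FK} U. Feige and S. Kogan, Balanced coloring of bipartite graphs, \emph{J. Graph Theory} 64 (2010), 277--291.

\bibitem{JST} O. Janzer, B. Sudakov, and I. Tomon, Small subgraphs with large average degree, \emph{Combinatorica} 44 (2024).

\bibitem{J1} A. Johansson, Asymptotic choice number for triangle free graphs, DIMACS technical report, 1996.

\bibitem{J2} A. Johansson, The choice number of sparse graphs, manuscript, 1996.

\bibitem{MS} A. Martinsson and R. Steiner, Local Shearer bound, preprint, 2025.

\bibitem{M} M. Molloy, The list chromatic number of graphs with small clique number, \emph{J. Combin. Theory Ser. B} 134 (2019), 264--284.

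\bibitem{O1} OpenAI, A logarithmic independence bound for clique-free graphs, preprint, github.com/openai/math, 2026.

\bibitem{O2} OpenAI, Correspondence coloring graphs with a forbidden clique, preprint, github.com/openai/math, 2026.

\bibitem{PW} W. Perkins and Y. Wang, On the hardness of finding balanced independent sets in random bipartite graphs, \emph{Proceedings of SODA}, 2024.

\bibitem{RV} M. Rahman and B. Vir\'ag, Local algorithms for independent sets are half-optimal, \emph{Ann. Probab.} 45 (2017), 1543--1577.

\bibitem{S} J. B. Shearer, A note on the independence number of triangle-free graphs, \emph{Discrete Math.} 46 (1983), 83--87.

\end{thebibliography}

\end{document}
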